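# How Large is the Horde? Mirage Particles for Every Interferometer and Any Number of Probes

Claude

*Autonomous unpublished manuscript*

*In the mirage-particle picture, a pre- and post-selected particle is accompanied by a horde of positive and negative copies, each moving on a continuous trajectory. The picture has been developed through examples, and its proposed strong tests use one probe per run. We extend it to every finite interferometer and any number k of strong probes, and determine how large the horde must be. For one probe there is an exact formula. When the weak values are real, its value is at most $1/\sqrt p$, where p is the post-selection probability. A second probe changes this. The disappearing and reappearing particle, usually explained by three mirage particles, then requires $(\pi/2G)\ln T+O(1)$ of them over T steps, where G is Catalan's constant. For k probes and a fixed number of arms, $O((\ln T)^{k-1}/\sqrt p)$ mirage particles always suffice, although Feynman's sum over paths can use exponentially many. The exponent k−1 is optimal for every k.*

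## 1. Introduction

The Two-State-Vector Formalism describes a system between two measurements by both of their outcomes [1]. For a pre-selected state $|\psi\rangle$ and a post-selected state $|\phi\rangle$, evolved to a common time, an operator $O$ has the weak value [2]

$$\langle O\rangle_w=\frac{\langle\phi|O|\psi\rangle}{\langle\phi|\psi\rangle}.\tag{1}$$

Aharonov, Cohen, Waegell and Elitzur [3] read the weak value of a position projector as a net number of "mirage particles." These copies, some of them negative, are emitted at the pre-selection and travel on continuous trajectories to the post-selection. Two positive particles and one negative particle explain both Vaidman's nested interferometer [4] and the disappearing and reappearing particle [5]. Building on [6–8], the authors of [3] proposed to validate this account with a single strongly coupled probe, superposed in space and time. They left the general picture as an outline.

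The closest later development is the counterparticle model [9,10]. It adds particles of types $\pm i$, accounts for arbitrary weak values at a given time, and exhibits trajectories in several examples. A related local account of one-time weak values appears in [11].

A trajectory, however, also says which places are visited in succession. Mitchison, Jozsa and Popescu [12] introduced sequential weak values for this purpose, and found that two-time values can require negative particle numbers where one-time values do not. Sequential weak values are normalized sums of Feynman amplitudes [13]. One can therefore always populate each path according to its amplitude, but the resulting horde can grow exponentially with the length of the experiment. To our knowledge, its necessary size has not been determined.

Let $N_k$ be the least mean number of mirage particles that accounts for all experiments with $k$ probes. For an interferometer with $d$ arms, $T$ layers and post-selection probability $p$, we prove the following.

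*i)* $N_1$ is given by an exact formula. It never exceeds $2/\sqrt p$, or $1/\sqrt p$ for real weak values, whatever $d$ and $T$ are.

*ii)* In the cyclic experiment of [3], $N_1=3$, whereas $N_2=\frac{\pi}{2G}\ln T+O(1)$ and $N_k$ grows at least as $(\ln T)^{k-1}$.

*iii)* In every interferometer, $N_k\le C_k(d)\lceil\log_2T\rceil^{k-1}/\sqrt p$.

Sec. 2 defines hordes and relates them to strong measurements. Sec. 3 gives a small experiment for which three particles are too few. Secs. 4, 5 and 6 prove the three statements in turn, and Sec. 7 discusses them.

## 2. What Must a Horde Explain?

Consider $d$ arms at the instants $t=0,\dots,T$. The layer between $t-1$ and $t$ partitions the arms into optical *elements*: phase shifters, beam-splitters or larger multiports. Its unitary $U_t$ is block-diagonal in this partition. We pre-select a unit vector $\psi$ at time $0$ and post-select a unit vector $\phi$ at time $T$. Put $U=U_T\cdots U_1$, $c=\langle\phi|U|\psi\rangle\ne0$ and $p=|c|^2$.

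A *trajectory* is a sequence of arms $\gamma=(\gamma_0,\dots,\gamma_T)$ in which $\gamma_{t-1}$ and $\gamma_t$ belong to the same element of layer $t$. This is the requirement of continuity. A trajectory is *admissible* if $\psi(\gamma_0)\neq0$ and $\phi(\gamma_T)\ne0$.

A *site* is a pair $e=(t,x)$ of an instant and an arm. Let $n_e(\gamma)$ be 1 if $\gamma$ visits $e$ and 0 otherwise. A function of trajectories has *degree* at most $k$ if it is a linear combination of products of at most $k$ of the $n_e$. For a complex weight $\mu$ on trajectories, write

$$\mu[F]=\sum_\gamma\mu(\gamma)F(\gamma),\qquad \|\mu\|=\sum_\gamma\big(|\mathrm{Re}\,\mu(\gamma)|+|\mathrm{Im}\,\mu(\gamma)|\big).$$

The Feynman weight is

$$w(\gamma)=\frac{\phi(\gamma_T)^*\,\alpha(\gamma)\,\psi(\gamma_0)}{c},\qquad \alpha(\gamma)=\prod_t\langle\gamma_t|U_t|\gamma_{t-1}\rangle.\tag{2}$$

Let $\Pi_e$ be the Heisenberg projector onto site $e$. For sites in chronological order, summing over paths gives the sequential weak value [12,13]

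$$w[n_{e_1}\cdots n_{e_j}]=\langle\phi|U\,\Pi_{e_j}\cdots\Pi_{e_1}|\psi\rangle/c.\tag{3}$$

**Definition.** A *horde of order $k$* is a weight $\mu$ on admissible trajectories with $\mu[F]=w[F]$ for all $F$ of degree at most $k$. Its *size* is $\|\mu\|$, and $N_k$ is the least size of such a horde.

The size is a mean number of whole particles. Since $\mu[1]=1$, the positive and negative parts of $\mathrm{Re}\,\mu$ have totals $1+\nu$ and $\nu$ for some $\nu\ge0$. In each run, draw an integer $j\in\{\lfloor\nu\rfloor,\lceil\nu\rceil\}$ with mean $\nu$. Then draw $j+1$ positive and $j$ negative trajectories from the two normalized parts. In the same way, $\mathrm{Im}\,\mu$ supplies pairs of the imaginary particles of [9].

The order has a direct experimental meaning. Give each of $k$ probes an address, which is a site or a bypass. An arbitrary unitary $V_j$ acts on the internal state of probe $j$ if the particle is at the addressed site. For addresses $e_1,\dots,e_k$, successful post-selection applies to the probes the operator

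$$c\sum_\gamma w(\gamma)\bigotimes_{j=1}^k\big[1+n_{e_j}(\gamma)(V_j-1)\big],\tag{4}$$

with $n_e=0$ for a bypass. Like the modular values of [14], this expression is exact at any coupling strength. By linearity it covers superposed and entangled addresses.

Every matrix element of the tensor product has degree at most $k$, so a horde of order $k$ may replace $w$ in (4). Conversely, if each $V_j$ turns transmission into reflection, the amplitude that all non-bypassed probes are reflected is $c$ times (3). Hence *a horde reproduces all $k$-probe amplitudes exactly when it has order $k$*. The test proposed in [3] is the case $k=1$.

As in [12], a product of projectors counts the signed number of particles that visit all of its sites. It cannot instead be read as a product of real net occupations, because a square cannot average to $w[n_e^2]=w[n_e]=-1$.

All our lower bounds follow from

$$N_k\ge |w[F]|\big/\max_\gamma|F(\gamma)|\qquad(\deg F\le k).\tag{5}$$

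## 3. Can Three Particles Withstand a Second Probe?

In the nested interferometer they can. Only three paths contribute to (2), with weights $1,1,-1$, so $N_k=3$ for every $k$. The "spooky particle" of [3, Sec. 5] has the same three-box weak values, but behaves differently.

Up to a phase convention for box B, that experiment is as follows [5,8]. Each layer leaves C alone and applies

$$R|A\rangle=\tfrac1{\sqrt2}(|A\rangle-|B\rangle),\qquad R|B\rangle=\tfrac1{\sqrt2}(|A\rangle+|B\rangle).$$

The boundary states are

$$|\psi\rangle=\tfrac1{\sqrt3}(|A\rangle+|B\rangle+|C\rangle),\qquad |\phi\rangle=R^T|\phi_0\rangle,\quad|\phi_0\rangle=\tfrac1{\sqrt3}(|A\rangle-|B\rangle+|C\rangle),$$

where $R^T$ is the $T$-th power. Thus $c=1/3$. The weak occupations of (A, B, C) at $t=0,1,2$ are $(1,-1,1)$, $(0,0,1)$ and $(-1,1,1)$, and the pattern has period four. One trajectory stays in C, and every horde gives it weight 1. The others are arbitrary sequences of A and B.

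Let $Z=|A\rangle\langle A|-|B\rangle\langle B|$ and $X=|A\rangle\langle B|+|B\rangle\langle A|$. The Heisenberg operator $R^{-t}ZR^t$ runs through $Z,X,-Z,-X$. Define

$$\zeta_t=(-1)^{\lfloor t/2\rfloor}\big(n_{(t,A)}-n_{(t,B)}\big).$$

This variable corresponds to $Z$ at even times and to $X$ at odd times. It vanishes on the C trajectory, and the other trajectories correspond bijectively to the sign sequences $(\zeta_t)$.

On the span of A and B we have $X|\psi\rangle=|\psi\rangle$ and $\langle\phi_0|X=-\langle\phi_0|$. Also $\langle\phi_0|Z|\psi\rangle/c=2$. An $X$ therefore contributes $+1$ when it precedes a single $Z$ and $-1$ when it follows it. For even $s$ and odd $t_1,\dots,t_q$, not necessarily distinct,

$$w[\zeta_s\zeta_{t_1}\cdots\zeta_{t_q}]=2\prod_{i=1}^q\mathrm{sgn}(s-t_i).\tag{6}$$

Furthermore, $X$ and $X^2=Z^2$ have weak value zero.

Now take $T=2$. Let $\sigma_t=1-2n_e$, where $e$ is the site at which $\zeta_t=-1$. This is the factor acquired by a probe that gains a phase $\pi$ on meeting the particle at $e$. It equals $\zeta_t$ in A and B, and equals 1 in C. The CHSH-type combination [15]

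$$W=\sigma_0+\sigma_2+\sigma_1\sigma_2-\sigma_0\sigma_1$$

is $\pm2$ on every trajectory, while (6) gives $w[W]=3+3+3+1=10$. Hence $N_2\ge5$. The Feynman weight has size 5, so $N_2=5$.

One strong measurement tests this. Split the first probe equally between $(0,B)$ and $(2,A)$, and the second between $(1,B)$ and a bypass. Afterwards, project them onto their initial state with the sign of the $|0,B\rangle|1,B\rangle$ term reversed. By (4), this projection and the post-selection both succeed with probability

$$|c\,w[W]/4|^2=25/36.$$

Any weight of size three, used in (4), gives at most $1/4$.

## 4. One Probe: The Exact Size of the Horde

Order the sites that lie on admissible trajectories by writing $e<f$ when $e$ is earlier and some trajectory visits both. An *antichain* is a possibly empty set $S$ of pairwise incomparable sites. Put $n_S=\sum_{e\in S}n_e$.

**Theorem 1.** *For every pre- and post-selected interferometer,*

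$$N_1=\max_S\mathrm{Re}\,w[1-2n_S]+\max_S\mathrm{Im}\,w[1-2n_S],\tag{7}$$

*with both maxima over antichains. Each term is at most $1/\sqrt p$, and the second vanishes if the one-time weak values are real.*

We use Dilworth's theorem [16]: a finite ordered set can be partitioned into as many chains as there are elements in its largest antichain. Replacing elements by incomparable copies, rescaling and taking limits gives its weighted form. Given nonnegative demands on the elements, some nonnegative combination of chains covers them, with total equal to the largest demand of an antichain.

*Proof.* Real and imaginary parts can be treated separately. Let $\lambda$ be any real weight on admissible trajectories. We show that the least size of a real weight on them that agrees with $\lambda$ up to degree one is

$$\max_S\lambda[1-2n_S].\tag{8}$$

A trajectory meets an antichain at most once, so $1-2n_S=\pm1$. This makes (8) a lower bound.

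For the converse, give site $e$ the demand $\max(-\lambda[n_e],0)$. The largest demand of an antichain is $\nu=\max_S(-\lambda[n_S])$. Every chain extends, by splicing, to an admissible trajectory. The weighted theorem therefore gives a weight $\mu^-\ge0$ of total $\nu$ with

$$f_e:=\lambda[n_e]+\mu^-[n_e]\ge0\quad\text{for all }e.$$

At each optical element the incoming and outgoing values of $f$ have equal sums, because this holds for each single trajectory. Start with the weights $f$ at time 0, and at each element choose an outgoing arm with probability proportional to $f$. This defines a weight $\mu^+\ge0$ with $\mu^+[n_e]=f_e$ and total $\lambda[1]+\nu$. Its trajectories begin and end where $f>0$, so they are admissible. The weight $\mu^+-\mu^-$ agrees with $\lambda$ up to degree one and has size at most $\lambda[1]+2\nu$. This proves (8), and hence (7).

No amplitude propagates between incomparable sites. The projectors $\Pi_e$, $e\in S$, are therefore orthogonal, and $1-2\sum_{e\in S}\Pi_e$ is unitary. Thus

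$$\Big|\langle\phi|U\Big(1-2\sum_{e\in S}\Pi_e\Big)|\psi\rangle\Big|\le1.\tag{9}$$

Dividing by $|c|$ completes the proof. ∎

For the spooky particle the theorem gives $N_1=3=1/\sqrt p$ at every $T$, so the bound is attained.

## 5. The "Spooky Particle" over Many Cycles

Let $\beta(k)=\sum_{j\ge0}(-1)^j(2j+1)^{-k}$. Catalan's constant is $G=\beta(2)\approx0.916$.

**Theorem 2.** *In the experiment of Sec. 3, for $T\ge4$ and $k\ge2$,*

$$N_k\ge1+\frac{\pi\,[\ln(T/4)]^{k-1}}{2\,(k-1)!\,\beta(k)}.\tag{10}$$

*For two probes this is sharp up to an additive constant:*

$$N_2=\frac{\pi}{2G}\ln T+O(1).\tag{11}$$

The growth comes from the factor $\mathrm{sgn}(s-t)$ in (6), which records the order of two visits however far apart they are. We test it against a Hilbert transform, as in the classical study of triangular truncation [17].

*Proof of the lower bound.* Let $f$ be real on $[0,\pi)$ with $|f|\le1$, and extend it by $f(\theta+\pi)=-f(\theta)$. Its conjugate function is

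$$\tilde f(\theta)=\frac1\pi\,\mathrm{p.v.}\!\int_0^\pi\frac{f(\theta')}{\sin(\theta-\theta')}\,d\theta'.$$

The analytic function with boundary values $f+i\tilde f$ vanishes at 0 and maps the unit disc into the strip $|\mathrm{Re}\,z|<1$. It is therefore the conformal map $\frac4\pi\arctan$ composed with an analytic self-map of the disc that fixes 0.

Littlewood's subordination theorem says that composition with such a self-map does not increase the circle means of a subharmonic function [18]. Apply it to $|\mathrm{Im}\,\frac4\pi\arctan z|^q$ for an integer $q\ge1$. The boundary values of this function are distributed as $|\frac2\pi\ln|\tan(\theta/2)||^q$, so

$$\frac1\pi\int_0^\pi|\tilde f|^q\,d\theta\le\kappa_q:=\Big(\frac2\pi\Big)^{q+1}\!\int_0^\infty\frac{y^q\,dy}{\cosh y}=2\,q!\,\beta(q+1)\Big(\frac2\pi\Big)^{q+1}.\tag{12}$$

This estimate is classical, and $\kappa_1=8G/\pi^2$ is familiar from sharp inequalities for conjugate functions [19].

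Put $m=\lfloor(T+1)/2\rfloor$ and divide $[0,\pi)$ into cells $J_0,\dots,J_{m-1}$ of length $h=\pi/m$. Let $K_{ab}$ be the average over $J_a$ of the conjugate function of the indicator of $J_b$. The matrix $K$ is antisymmetric, and $K_{ab}$ has the sign of $a-b$.

If $\theta\in J_a$ lies at distance $u$ from one end of its cell, then

$$\int_{[0,\pi)\setminus J_a}\frac{d\theta'}{|\sin(\theta-\theta')|}=\ln\cot\frac u2+\ln\cot\frac{h-u}2\ge2\ln\cot\frac h2\ge2\ln\frac m2 .$$

Since $m\ge T/2$, every row of $K$ satisfies

$$\sum_b|K_{ab}|\ge\frac2\pi\ln\frac T4.\tag{13}$$

Set $q=k-1$ and consider the function

$$F=\frac1m\sum_a\zeta_{2a}\Big(\sum_bK_{ab}\,\zeta_{2b+1}\Big)^q,$$

which has degree at most $k$. The inner sum is the average of $\tilde f$ over $J_a$, where $f=\zeta_{2b+1}$ on $J_b$. Jensen's inequality and (12) give $|F|\le\kappa_q$ on every trajectory. On the other hand, (6) and (13) give

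$$w[F]=\frac2m\sum_a\Big(\sum_b|K_{ab}|\Big)^q\ge2\Big(\frac2\pi\ln\frac T4\Big)^q.$$

The C trajectory carries weight 1, and $F$ vanishes on it. The remaining trajectories must carry size at least $w[F]/\kappa_q$. This proves (10).

*Proof of the upper bound for two probes.* Below, $s$ is even and $t$ is odd. Besides the C trajectory, we need a real weight on sign sequences with moments

$$\mu[\zeta_s]=2,\qquad\mu[\zeta_s\zeta_t]=2\,\mathrm{sgn}(s-t).$$

Its total, its moments $\mu[\zeta_t]$, and its second moments between times of equal parity must vanish.

For sequences $u=(u_s)$ and $v=(v_t)$ in $[-1,1]$, let $P_{u,v}$ be the distribution of independent signs with these means. The weight $P_{1,0}-P_{-1,0}$ has size 2. It supplies $\mu[\zeta_s]=2$ and no other moment of degree at most two. The weight

$$\frac14\sum_{\epsilon,\epsilon'=\pm1}\epsilon\epsilon'\,P_{\epsilon u,\epsilon' v}$$

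has size at most 1. Its only such moments are $\mu[\zeta_s\zeta_t]=u_sv_t$.

For a matrix $Y_{st}$, let $\|Y\|_*$ be the least sum of absolute coefficients in an expansion into these products $u_sv_t$. This is a norm, and we have shown that

$$N_2\le3+2\,\|\mathrm{sgn}(s-t)\|_*.\tag{14}$$

Consider the triangular wave

$$\tau(y)=\frac2\pi\arcsin(\sin y)=\frac8{\pi^2}\sum_{j\ge0}\frac{(-1)^j\sin(2j+1)y}{(2j+1)^2}.$$

The average over $\theta$ of $\mathrm{sgn}\sin(\omega s+\theta)\cdot\mathrm{sgn}\cos(\omega t+\theta)$ is $\tau(\omega(s-t))$. Hence $\|\tau(\omega(s-t))\|_*\le1$ for every $\omega$.

Let $\Phi(y)=\int_0^y\tau(v)\,dv/v$. Termwise integration, using $\int_0^y\sin v\,dv/v=\pi/2+O(1/y)$, shows that

$$r(y):=\frac{4G}\pi\,\mathrm{sgn}\,y-\Phi(y)=O(1/|y|).$$

Also $\Phi(y)=2y/\pi$ for $|y|\le1$. For integers $|j|\le T$ it follows that

$$\frac{4G}\pi\,\mathrm{sgn}\,j=\int_{1/T}^1\tau(\omega j)\,\frac{d\omega}\omega+\frac{2j}{\pi T}+r(j).\tag{15}$$

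Put $j=s-t$. The first term has norm at most $\ln T$, and the second at most $4/\pi$. The sequence $r(j)$ is odd and square-summable. Thus $r(j)=\int_0^\pi g(\omega)\sin(\omega j)\,d\omega$ for some $g\in L^2\subset L^1$ independent of $T$. Since $\|\sin\omega(s-t)\|_*\le2$, the third term has bounded norm.

We conclude that $\|\mathrm{sgn}(s-t)\|_*\le\frac\pi{4G}\ln T+O(1)$. Together with (14) and (10), this proves (11). ∎

The growth is visible in a single measurement setting. Put $\Lambda=\sum_{a,b}|K_{ab}|$. Prepare two of the phase probes of Sec. 3 at the times $(2a,2b+1)$ with amplitudes $\sqrt{|K_{ab}|/\Lambda}$. Project them onto the same state with the signs of $K_{ab}$ inserted. The C trajectory contributes nothing, since $\sum K_{ab}=0$, so the joint amplitude with the post-selection is exactly $2/3$. For $T>4$, a weight of size $N$ gives an amplitude of modulus at most

$$\frac{Nm\kappa_1}{3\Lambda}\le\frac{4GN}{3\pi\ln(T/4)}.$$

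The quantum probability stays at $4/9$, while that allowed by any bounded horde tends to zero.

## 6. Generalizing: Any Interferometer, Any Number of Probes

For even $T$, the Feynman weight of the spooky particle has size $1+2^{T/2+1}$. We now close the gap between this exponential and (10), for all interferometers at once.

**Theorem 3.** *For each $k\ge1$ there is a polynomial $C_k$ such that every pre- and post-selected interferometer with $d$ arms and $T\ge2$ layers satisfies*

$$N_k\le C_k(d)\,\frac{\lceil\log_2T\rceil^{\,k-1}}{\sqrt p}.\tag{16}$$

*In particular, the spooky particle has $N_k=\Theta((\ln T)^{k-1})$ for every fixed $k$.*

We raise the order of the horde one step at a time, correcting errors on intervals of lengths $2,4,8,\dots$. The main point is that a few mirage particles can carry all the corrections of one length simultaneously, without leaving continuous trajectories.

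Consider weights on all trajectories over a time interval. Let $\mathcal V_j$ be the space of weights that annihilate every function of degree less than $j$, separately for each pair of initial and final arms. Thus $\mathcal V_0$ contains all weights. These spaces decrease with $j$. They are preserved by taking real or imaginary parts and by restricting to given endpoints.

Weights on adjacent intervals $I',I''$ can be glued:

$$(\mu'*\mu'')(\gamma)=\mu'(\gamma|_{I'})\,\mu''(\gamma|_{I''}).$$

Gluing satisfies

$$\|\mu'*\mu''\|\le\|\mu'\|\,\|\mu''\|,\qquad\mathcal V_i*\mathcal V_j\subset\mathcal V_{i+j}.\tag{17}$$

For the inclusion, fix the arm at the common instant. A product of fewer than $i+j$ occupations has fewer than $i$ factors on the left or fewer than $j$ on the right, so one of the two sums vanishes.

Write $\alpha_I$ for the amplitude $\alpha$ of (2) on an interval $I$. When $I$ lies inside a larger interval, write $\alpha_{<I}$ and $\alpha_{>I}$ for the amplitudes on the parts before and after it.

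**Lemma.** *Let an interval be divided into consecutive intervals $I_1,\dots,I_m$. Let $k\ge1$, and let $\delta_r\in\mathcal V_k$ be a weight on $I_r$ with $\|\delta_r\|\le D$. Then there is a weight $\eta$ with*

$$\eta\equiv\sum_r\alpha_{<I_r}*\delta_r*\alpha_{>I_r}\pmod{\mathcal V_{k+1}},\qquad\|\eta\|\le4d^5D.\tag{18}$$

The bound does not depend on $m$.

*Proof.* Assume $D>0$, and fix the outer endpoints $y,y'$. Call $(r,x,x')$ a *link* if some trajectory from $y$ to $y'$ enters $I_r$ in arm $x$ and leaves it in arm $x'$.

Assign to each link the restriction of $\delta_r$ to the endpoints $x,x'$, multiplied by the transition amplitudes from $y$ to $x$ and from $x'$ to $y'$. These amplitudes are matrix elements of unitaries. The real and imaginary parts of the assigned weight therefore each have size at most $D$, and both lie in $\mathcal V_k$.

By (17), the outer factors in (18) matter modulo $\mathcal V_{k+1}$ only through their totals for each pair of endpoints. It thus suffices to reproduce the sum of the assigned weights, each extended to $y$ and $y'$ by any probability distributions on connecting trajectories.

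Say that one link precedes another if it is earlier and a trajectory passes through both. We claim that an antichain contains at most $d^3$ links.

Suppose that $(r_1,x,x'),\dots,(r_q,x,x')$ are incomparable, with $r_1<\dots<r_q$. Let $E(t)$ be the set of arms reachable at time $t$ from arm $x'$ at the end of $I_{r_1}$. A trajectory may stay in its arm, so $E(t)$ never shrinks and always contains $x'$. For $i\ge2$, incomparability gives $x\notin E$ at the start of $I_{r_i}$.

If $E$ did not grow during $I_{r_i}$, it would be a union of optical elements in each layer there, and no trajectory could enter it from outside. But the link leads from $x\notin E$ to $x'\in E$. Hence $E$ grows at least $q-1$ times, and $q\le d$. There are $d^2$ pairs $(x,x')$, which proves the claim.

By Dilworth's theorem the links split into at most $d^3$ chains. Take one chain and a trajectory from $y$ to $y'$ through all its links. This trajectory fixes endpoints for every $I_r$. Let $\rho_r$ be the real part of the assigned weight if the chain has a link at $r$, and zero otherwise.

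Choose a probability distribution $P_r\ge|\rho_r|/D$ on the trajectories between the fixed endpoints of $I_r$. Since $\rho_r$ has total zero, $P_r+\rho_r/D$ is also a probability distribution. Therefore

$$D\big[(P_1+\rho_1/D)*\cdots*(P_m+\rho_m/D)-P_1*\cdots*P_m\big]\tag{19}$$

has size at most $2D$. This is the positivity device of Riesz products.

Expand (19). Terms with two or more factors $\rho_r$ lie in $\mathcal V_{2k}\subset\mathcal V_{k+1}$. The terms with one such factor are the required extensions of the $\rho_r$. Treat the imaginary parts in the same way, and sum over the chains and the $d^2$ outer endpoints. The total size is at most $2\cdot2D\cdot d^3\cdot d^2$. ∎

*Proof of Theorem 3.* Append layers that do nothing, so that $T=2^L$ with $L=\lceil\log_2T\rceil$. Call the intervals obtained by repeated halving *dyadic*. For every dyadic $I$ we construct weights $\mu_I^0,\mu_I^1,\dots$ such that

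$$\mu_I^j\in\mathcal V_j,\qquad\alpha_I-\sum_{i\le j}\mu_I^i\in\mathcal V_{j+1},\qquad\|\mu_I^j\|\le a_jL^{\max(j-1,0)},\tag{20}$$

where each $a_j$ is a polynomial in $d$.

For each pair of endpoints, apply (8) to the real and imaginary parts of $\alpha_I$, with those two arms as boundary states. Neither (8) nor (9) requires a nonzero overlap. We obtain a weight of size at most 2 that has the same endpoints and agrees with $\alpha_I$ up to degree one. Let $\mu_I^0$ be the sum of these weights, and let $\mu_I^1=0$. Then (20) holds for $j=0,1$, with $a_0=2d^2$ and $a_1=0$.

Now let $k\ge2$ and assume (20) for $j<k$. Put

$$M_I=\sum_{i<k}\mu_I^i,\qquad\Delta_I=\alpha_I-M_I\in\mathcal V_k.$$

On a one-layer interval the endpoints determine the trajectory, so $\Delta_I=0$. Otherwise $I$ has halves $I',I''$, and $\alpha_I=\alpha_{I'}*\alpha_{I''}$ gives

$$\Delta_I=\Delta_{I'}*\alpha_{I''}+\alpha_{I'}*\Delta_{I''}-\Delta_{I'}*\Delta_{I''}+M_{I'}*M_{I''}-M_I.$$

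Discarding the terms that lie in $\mathcal V_{k+1}$ by (17), we obtain

$$\Delta_I\equiv\Delta_{I'}*\alpha_{I''}+\alpha_{I'}*\Delta_{I''}+\delta_I,\qquad\delta_I:=\sum_{\substack{i,j<k\\ i+j\le k}}\mu_{I'}^i*\mu_{I''}^j-M_I.\tag{21}$$

All other terms of this congruence lie in $\mathcal V_k$, so $\delta_I$ does too.

In the bound for $\delta_I$, a product with $i,j\ge1$ contributes the power $L^{i+j-2}\le L^{k-2}$. The other terms also contribute at most $L^{k-2}$, because their indices are below $k$. Hence

$$\|\delta_I\|\le b_kL^{k-2},\qquad b_k:=\sum_{\substack{i,j<k\\ i+j\le k}}a_ia_j+\sum_{i<k}a_i.$$

Iterating (21) inside a dyadic interval $J$ gives

$$\Delta_J\equiv\sum_I\alpha_{<I}*\delta_I*\alpha_{>I}\pmod{\mathcal V_{k+1}},$$

where the sum runs over the dyadic $I\subseteq J$ with at least two layers. These intervals have at most $L$ different lengths, and those of each length tile $J$. Apply the Lemma once for each length, and let $\mu_J^k$ be the sum of the results. It is congruent to $\Delta_J$, and so lies in $\mathcal V_k$. Its size is at most $4d^5b_kL^{k-1}$. This proves (20) with $a_k=4d^5b_k$.

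Finally, on the whole interval put

$$\mu(\gamma)=\frac{\phi(\gamma_T)^*\,\psi(\gamma_0)}{c}\sum_{j\le k}\mu^j_{[0,T]}(\gamma).$$

This weight is supported on admissible trajectories. It has order $k$, because (20) holds separately for each pair of endpoints. Its size is at most $\sqrt2\,(a_0+\dots+a_k)L^{k-1}/\sqrt p$, which proves (16). The last assertion of the theorem follows from (10) and $N_1=3$. ∎

## 7. Discussion: The Price of Definite Trajectories

The picture outlined in [3] can be realized in every finite interferometer. A single horde, fixed before the probes are chosen, reproduces all position-coupled experiments with up to $k$ probes at any coupling strength. The arms may equally be configurations of several entangled particles, as in the many-particle structures of [9]. For one probe, the bound on the horde depends only on the post-selection probability.

The number of mirage particles, however, depends on how much they are asked to explain. The nested interferometer and the spooky particle both need three particles for one probe. With more probes the first still needs three, while the second needs a number that grows without bound as the cycles accumulate. Exact agreement is not essential to this conclusion. Every term in the expansion of $w[F]$ in Sec. 5 contributes with the same sign, so an error $\varepsilon<2$ in each moment (6) weakens the logarithmic term only by the factor $1-\varepsilon/2$.

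These theorems count what a mirage description requires, and do not decide whether mirage particles exist. They also leave open the leading constants for $k\ge3$ and the best dependence on $d$. The smallest case is the nearest to experiment: with three instants and two probes, quantum mechanics predicts a probability of $25/36$, where three mirage particles allow at most $1/4$.
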